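\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\tab}{\hspace{.25in}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Approximation Thresholds for the Traveling Repairman Problem with Time Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The traveling repairman problem asks for a route that visits as many locations as possible during their time windows. For windows of unit length, polynomial-time algorithms are presented with approximation ratios $2+\epsilon$ on a tree and $4+\epsilon$ on a graph, improving the ratios $3$ and $6+\epsilon$ of Frederickson and Wittman. The new ratios also hold for window lengths in any fixed range. The ratio on a tree is optimal: every constant ratio below $2$ is NP-hard to achieve. For windows of arbitrary length, no constant ratio is possible unless $\mathrm{P}=\mathrm{NP}$, even on a tree. For that case an $O(\sqrt{\log n})$-approximation is given that runs in quasi-polynomial time on any graph, and the exponent $1/2$ is shown to be optimal unless NP has quasi-polynomial-time algorithms. The ratio for the speeding deliveryman on a graph is also lowered from $8$ to $11/2+\epsilon$.
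\end{abstract}

\section{Introduction}

Time windows are among the most common constraints added to the traveling salesman problem (TSP). When the windows cannot all be met, it is natural to meet as many as possible. This is the \emph{traveling repairman problem}, also called orienteering with time windows.

The input is a connected, undirected graph with positive edge lengths and shortest-path metric $d$, together with a set of \emph{service requests}. Request $v$ is located at a node and has a closed \emph{time window} $[a_v,b_v]$. Several requests may share a node. A \emph{service event} is a pair $(v,t)$ with $t\in[a_v,b_v]$. A \emph{service run} is a sequence of events for distinct requests in which consecutive events $(v,t)$ and $(v',t')$ satisfy $t'-t\ge d(v,v')$. Thus the repairman moves at unit speed, may wait, and chooses where and when to start and stop. The \emph{profit} of a run is its number of events. We write $\pi^*$ for the maximum profit, $n$ for the number of nodes and requests together, and $D$ for the ratio of the longest window length to the shortest, rounded up. All data are rational, and our time bounds suppress factors polynomial in the input length.

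Frederickson and Wittman \cite{FW} studied this problem for windows of unit length and obtained ratios of $3$ on a tree and $6+\epsilon$ on a graph. For lengths between $1$ and $2$ their ratios are $219/52$ and $219/26+\epsilon$, and in general their ratio is $O(\log D)$. We know of no later improvement to these bounds. We improve them, determine the best possible ratio on a tree, and show that a constant ratio requires some restriction on the windows. The following table lists our results for the repairman. All of the lower bounds hold on trees.

\begin{center}
\begin{tabular}{llll}
\toprule
Setting & Previous ratio & New ratio & New lower bound\\
\midrule
Tree, unit windows & $3$ & $2+\epsilon$ & $2-\epsilon$\\
Graph, unit windows & $6+\epsilon$ & $4+\epsilon$ & $2-\epsilon$\\
Tree, any fixed $D$ & $O(\log D)$ & $2+\epsilon$ & $2-\epsilon$\\
Graph, any fixed $D$ & $O(\log D)$ & $4+\epsilon$ & $2-\epsilon$\\
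Any windows, quasi-polynomial time & $O(\log n)$ & $O(\sqrt{\log n})$ & $(\log n)^{1/2-\epsilon}$\\
\bottomrule
\end{tabular}
\end{center}

\noindent The bound $2-\epsilon$ assumes $\mathrm{P}\ne\mathrm{NP}$, and the last bound assumes that NP does not have deterministic quasi-polynomial-time algorithms. We also consider briefly the \emph{speeding deliveryman problem} of \cite{FW}, in which all requests must be served at the least possible speed. For unit windows on a graph we lower the ratio from $8$ to $11/2+\epsilon$.

Several gaps remain. On a graph with unit windows our bounds differ by a factor of $2$, which comes from the best ratio known for orienteering without windows. We do not know whether $O(\sqrt{\log n})$ can be achieved in polynomial time, and we do not improve the ratio $4+\epsilon$ for the deliveryman on a tree. The exponents in our polynomial running times for the repairman grow rapidly with $D$ and $1/\epsilon$, whereas the tree algorithm of \cite{FW} takes $O(n^4)$ time.

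Most earlier work on time windows builds on \emph{orienteering}, where one seeks a walk of bounded length between two given nodes that visits the most locations. Constant ratios for versions of this problem were found in \cite{Blum,Bansal}, and the ratio $2+\epsilon$ is due to Chekuri, Korula and P\'al \cite{CKP}. For arbitrary windows, the known polynomial-time ratios are $O(\log^2 n)$ \cite{Bansal} and $O(\log D)$ \cite{CK,FW}, with $O(\log n)$ on a line \cite{BES}. The recursive greedy algorithm of Chekuri and P\'al \cite{CP} gives $O(\log \pi^*)$ in quasi-polynomial time. When there are deadlines but no release times, and distances are polynomially bounded integers, quasi-polynomial time suffices for a constant ratio \cite{FS}, and for an approximation scheme on graphs of bounded treewidth or doubling dimension \cite{RS}. Our lower bound shows that these results do not extend to windows.

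Less was known about hardness. The problem is APX-hard on graphs and NP-hard on trees, even for unit windows \cite{FW}. Garg, Khanna and Kumar \cite{GKK} proved a lower bound of $\Omega(\log\log n/\log\log\log n)$ on trees for the more general problem in which each request has \emph{many} windows. To our knowledge, no super-constant bound was known with one window per request.

Our algorithms for bounded $D$ start from the idea in \cite{FW} of trimming windows to a grid and shifting an optimal run in time. We use a much finer grid and let each request keep all the grid periods inside its window. Two shifts then suffice instead of three, but we must avoid counting a request in more than one period. For the lower bounds we compose a matching gadget with itself. Recursive amplification on trees appears in \cite{GKK}, and the use of a branching process that dies out goes back to work on group Steiner trees \cite{HK}. Our construction places requests at every level of the recursion, so that short windows take over the role played by multiple windows in \cite{GKK}. Our algorithm for arbitrary windows modifies that of \cite{CP} so that each request can be charged at only $O(\sqrt{\log n})$ levels of the recursion.

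In Sect.~\ref{sec:trim}, we describe the new trimming. In Sects.~\ref{sec:tree} and~\ref{sec:graph}, we obtain the ratios $2+\epsilon$ and $4+\epsilon$. In Sect.~\ref{sec:delivery}, we treat the deliveryman. In Sect.~\ref{sec:hard}, we construct the hard trees and prove the lower bound for unit windows. In Sect.~\ref{sec:general}, we prove both bounds for arbitrary windows.

\section{Trimming to Short Periods}
\label{sec:trim}

Scale times and distances so that all window lengths lie in $[1,D]$, and fix an integer $K\ge16$. For $2\le i\le K+1$, let the \emph{grid} $G_i$ be the set of odd multiples of $2^{-i}$. These $K$ grids are pairwise disjoint.

A \emph{trimming} consists of three choices. First, we either keep the instance or replace every time $t$ by $-t$, which reverses runs and preserves their profits. Second, we choose a grid $G_i$. The closed intervals between consecutive grid points are the \emph{periods}, and they have length $\ell=2^{1-i}\le1/2$. Third, we choose $j\in\{0,\ldots,K-1\}$ and place \emph{cuts} at the grid points $2^{-i}+(D+1)(j+Kz)$ for $z\in\mathbb Z$, as in the shifting technique of \cite{HM}. We delete every request whose window contains a cut, and call the intervals between consecutive cuts \emph{blocks}. There are $2K^2$ trimmings. A block has at most $2^KK(D+1)$ periods, and each surviving window lies in one block.

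A surviving request is \emph{available} in every period that its window contains. Its \emph{credit} is $1$ in the first such period and $1/2$ in the others. A \emph{trimmed run} is a run whose events are assigned to periods, in nondecreasing order, so that each event occurs during its period and its request is available there. The credit of the run is the sum of the credits of its requests in their assigned periods. Credit is a lower bound on profit, and the distinction between the two will matter in Sect.~\ref{sec:graph}.

\begin{theorem}[Half Credit Theorem]
\label{thm:half}
For some trimming there is a trimmed run with credit at least $(1/2-4/K)\pi^*$.
\end{theorem}

\begin{proof}
We first show that a closed interval contains exactly one point of $G_i$ for at most three values of $i$. Let $i<i'$ be the two smallest such values. The interval contains two distinct multiples of $2^{-i'}$, so its length is at least $2^{-i'}$. It therefore contains at least two points of $G_{i''}$ for every $i''\ge i'+2$.

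Call an event $(v,t)$ of an optimal run \emph{bad} for a grid if $[a_v,t]$ or $[t,b_v]$ contains exactly one grid point. An event is bad for at most six grids, so we can choose a grid with at most $6\pi^*/K$ bad events. Each other event is \emph{early} if $[a_v,t]$ has no grid point, \emph{late} if $[t,b_v]$ has none, and \emph{central} if both have at least two. No event is both early and late. The grid is symmetric about $0$, so by reversing time if necessary we may assume that there are at least as many early events as late ones.

Keep the early and central events, and delay them all by $\ell$. For such an event $(v,t)$, let $p$ be the first grid point at or after $t$. Since $[t,b_v]$ contains two grid points, the period $[p,p+\ell]$ lies in the window. It also contains $t+\ell$, and we assign the event to it. For an early event this is the first period in the window. The credit is thus at least the number of early events plus half the number of central events, which is at least $\frac12(1-6/K)\pi^*$.

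Finally, each window contains a cut for at most one value of $j$. Some value therefore deletes at most $\pi^*/K$ of these events.
\end{proof}

We next reduce the possible timings of a run to polynomially many per block. We make room for rounding by shortcutting a piece of large excess, in the manner of \cite{Blum,CH}. A \emph{leg} consists of a period, a sequence of nodes $p_0,\ldots,p_K$ called \emph{anchors} (with repetitions allowed), a unit $u$ that is $0$ or an integer power of $2$, and an integer $k\in\{1,\ldots,4K\}$. Its \emph{budget} is
\[
\beta=\sum_{j=1}^K d(p_{j-1},p_j)+ku .
\]
A set of requests available in the period \emph{fits} the leg if it lies on a walk from $p_0$ to $p_K$ of length at most $\beta$. It \emph{fits loosely} if some such walk passes through the anchors in order and has length at most $\beta-u$.

Consider a sequence of legs in distinct periods, in order of time. It is \emph{executable} if each leg can be given a time interval of length equal to its budget inside its period, leaving enough time to travel from the last anchor of each leg to the first anchor of the next. We can test this by starting each leg as early as possible. Given one fitting set for each leg of an executable sequence, there is a run that serves their union.

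\begin{lemma}
\label{lem:legs}
For some trimming there are an executable sequence of legs and pairwise disjoint sets that fit them loosely, with total credit at least $(1/2-5/K)\pi^*$. The units can be taken from a set of polynomial size that is computable from the input.
\end{lemma}

\begin{proof}
Take the run of Theorem~\ref{thm:half}, and consider a period with $m\ge1$ events. Choose anchors among these events, including the first and last, so that at most $m/K$ events lie strictly between consecutive anchors. The anchors split the walk through the events into $K$ pieces. The \emph{excess} of a piece is its length minus the distance between its ends. Let $e$ be the largest excess. If $e=0$, take $u=0$ and $k=1$.

Otherwise, replace a piece of excess $e$ by a shortest path. This loses at most $m/K$ events and leaves a total excess $e'\le(K-1)e$. Let $u$ be the power of $2$ with $e/4<u\le e/2$, and let $k=\lceil e'/u\rceil+1\le4K$. Then $e'+u\le ku\le e'+e$. Hence the remaining requests fit loosely, and the budget is at most the length of the original walk.

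Starting each leg at the time of its first event shows that the sequence is executable. At most $\pi^*/K$ events are lost in all. Every positive excess is a rational number of polynomial bit length, so only polynomially many powers of $2$ can arise.
\end{proof}

A \emph{plan} for a block is a choice of at most one leg for each of its periods, with units from this set. For fixed $K$ and $D$, a plan has a constant number of legs, and a block has polynomially many plans. A \emph{$\gamma$-filler} is a polynomial-time procedure that takes a plan and returns a fitting set for each leg. We require the union of these sets to have size at least $W/\gamma$, where $W$ is the largest total credit of disjoint sets that fit the legs loosely. Call the size of the returned union the \emph{value} of the plan.

Algorithm ASSEMBLE tries every trimming and processes the blocks that contain requests in order of time. It extends each retained sequence of legs by every plan for the next block, including the empty plan, and discards sequences that are not executable. For each final node and each total value, it retains only a sequence that finishes earliest. At the end it returns the run of largest value found.

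\begin{lemma}
\label{lem:assemble}
For fixed $K$ and $D$, algorithm ASSEMBLE with a $\gamma$-filler takes polynomial time and finds a run with profit at least $(1/2-5/K)\pi^*/\gamma$.
\end{lemma}

\begin{proof}
There are at most $n$ relevant blocks, and $O(n^2)$ sequences are retained after each. Different blocks have disjoint sets of requests, so total value equals profit. The sequence of Lemma~\ref{lem:legs} splits into plans whose values sum to at least $(1/2-5/K)\pi^*/\gamma$. By induction, after each block the algorithm retains a sequence with the same final node and total value as the corresponding prefix of that sequence, and with no later finishing time.
\end{proof}

\section{Repairman on a Tree}
\label{sec:tree}

On a tree we can fill all the legs of a plan at once. We use a dynamic program with one coordinate per leg, of the kind used for several simultaneous tours in \cite{Sitters}.

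Consider a leg $\lambda$ with parameters $u$ and $k$. Let $A_\lambda$ be the subtree formed by the paths between consecutive anchors. For a node $x\notin A_\lambda$, let $x^\lambda$ be its neighbor in the direction of $A_\lambda$, and let
\[
c_\lambda(x)=\lceil 2n\,d(x,x^\lambda)/u\rceil ,
\]
with $c_\lambda(x)=\infty$ if $u=0$. Let $c_\lambda(x)=0$ for $x\in A_\lambda$. A subtree $U\supseteq A_\lambda$ is \emph{cheap} if $\sum_{x\in U}c_\lambda(x)\le kn$.

\begin{lemma}
\label{lem:cheap}
The available requests in a cheap subtree fit the leg. Every set that fits loosely lies in a cheap subtree.
\end{lemma}

\begin{proof}
The edges of a cheap subtree outside $A_\lambda$ have total length at most $ku/2$. The shortest walk through the anchors in order visits all of $A_\lambda$, and adding two traversals of each outside edge keeps it within the budget.

Conversely, take a walk through the anchors in order of length at most $\beta-u$. Between consecutive anchors it traverses every edge of the path joining them, and it traverses at least twice every edge outside $A_\lambda$ that it uses. These outside edges therefore have total length at most $(k-1)u/2$. If $u=0$ there are none. Otherwise rounding adds at most $1$ per node, so the total cost is at most $(k-1)n+n$.
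\end{proof}

Algorithm FILL-TREE finds one cheap subtree per leg so as to cover the most requests. A request is covered if it lies in the subtree of a leg in whose period it is available. We describe a solution by labeling each node $x$ with the set $Z(x)$ of legs whose subtrees contain it. A labeling describes subtrees containing the $A_\lambda$ exactly when
\begin{enumerate}
\item[(i)] $\lambda\in Z(x)$ whenever $x\in A_\lambda$, and
\item[(ii)] $\lambda\in Z(x^\lambda)$ whenever $x\notin A_\lambda$ and $\lambda\in Z(x)$.
\end{enumerate}
Root the tree arbitrarily. For a label $Z$ and a vector $\mathbf c$ with one cost per leg, let $L_x[Z,\mathbf c]$ be the most requests covered at $x$ and its descendants by a labeling of these nodes that has $Z(x)=Z$ and total cost $\mathbf c$. Entries that are not set are $-\infty$, and we discard vectors that exceed the limit $kn$ of any leg.

\begin{center}
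\begin{tabular}{l}
\toprule
\textbf{FILL-TREE(node $x$)}\\
\midrule
For each label $Z$ that satisfies (i) at $x$,\\
\tab Let $\mathbf c$ have entry $c_\lambda(x)$ for $\lambda\in Z$, and $0$ elsewhere.\\
\tab Set $L_x[Z,\mathbf c]$ to the number of requests at $x$ available to some leg in $Z$.\\
For each child $y$ of $x$,\\
\tab Call FILL-TREE($y$).\\
\tab For all $Z$ and $\mathbf c$, let $L[Z,\mathbf c]$ be the maximum of $L_x[Z,\mathbf c-\mathbf c']+L_y[Z',\mathbf c']$\\
\tab\tab over all $\mathbf c'$ and all $Z'$ such that $Z$ and $Z'$ satisfy (ii) on the edge $xy$.\\
\tab Replace $L_x$ by $L$.\\
\bottomrule
\end{tabular}
\end{center}

\begin{theorem}
\label{thm:tree}
For every fixed $D$ and $\epsilon>0$, the repairman problem on a tree has a polynomial-time $(2+\epsilon)$-approximation algorithm.
\end{theorem}

\begin{proof}
Condition (ii) involves only adjacent nodes, and both cost and coverage are sums over nodes. By induction the tables are correct, and the largest entry at the root gives an optimal family of cheap subtrees. With $M$ legs a table has at most $2^M(4Kn+1)^M$ entries, and $M$ is bounded by a constant. By Lemma~\ref{lem:cheap}, and because credit never exceeds $1$, FILL-TREE is a $1$-filler. Now apply Lemma~\ref{lem:assemble} with $K$ sufficiently large.
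\end{proof}

\section{Repairman on a Graph}
\label{sec:graph}

We use the following result of \cite{CKP}. For every fixed $\gamma'>2$ there is a polynomial-time algorithm that, given a finite metric, points $s$ and $t$, and a budget of at least $d(s,t)$, finds a walk from $s$ to $t$ within the budget that visits at least $1/\gamma'$ times as many points as any such walk. The result extends to nonnegative rational weights by the usual rounding of weights and duplication of points. We call the weighted algorithm ORIENT.

Separate calls to ORIENT for the different legs might collect the same requests repeatedly. We control the overlap with a linear program in which each request may be used only to the extent $1/2$. As we shall see, this restriction costs nothing beyond the factor that ORIENT already loses.

Fix a plan and a constant $\gamma>2$. Let $w_\lambda(v)$ be the credit of $v$ in the period of leg $\lambda$, and extend $w_\lambda$ additively to sets. The program has a variable $z_{\lambda,P}\ge0$ for each leg $\lambda$ and each set $P$ that fits it:
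\begin{equation}
\label{eq:lp}
\max\sum_{\lambda,P}w_\lambda(P)z_{\lambda,P}
\quad\text{subject to}\quad
\sum_P z_{\lambda,P}\le1\ \text{ for all }\lambda,
\qquad
\sum_\lambda\sum_{P\ni v}z_{\lambda,P}\le\tfrac12\ \text{ for all }v.
\end{equation}
Let the sets $O_\lambda$ be disjoint, fit loosely, and have the largest possible total credit $W$. We solve (\ref{eq:lp}) by approximate separation of its dual, a standard method for such programs \cite{FGMS}.

\begin{lemma}
\label{lem:lp}
A solution of (\ref{eq:lp}) with value at least $W/\gamma$ and polynomially many nonzero variables can be found in polynomial time.
\end{lemma}

\begin{proof}
We may assume that $W>0$. Since $2W$ is an integer no larger than $2n$, we can try every value and keep the best result, so we may also assume that $W$ is known. Choose $\gamma'$ with $2<\gamma'<\gamma$, and apply the ellipsoid method \cite{GLS} to the system
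\[
\alpha,y\ge0,\qquad
\sum_\lambda\alpha_\lambda+\frac12\sum_v y_v\le\frac W\gamma,\qquad
\alpha_\lambda\ge\sum_{v\in P}(w_\lambda(v)-y_v)\quad\text{whenever $P$ fits $\lambda$.}
\]
Given a point that satisfies the first two conditions, call ORIENT for each leg on its available requests, with weights $\max\{w_\lambda(v)-y_v,0\}$. Drop requests of weight zero from the answer. If none of the resulting sets gave a violated constraint, then $\alpha_\lambda\ge\frac1{\gamma'}\sum_{v\in O_\lambda}(w_\lambda(v)-y_v)$ for every $\lambda$. Since the $O_\lambda$ are disjoint, we would have
\[
\sum_\lambda\alpha_\lambda+\frac12\sum_v y_v
\ge\frac W{\gamma'}+\Big(\frac12-\frac1{\gamma'}\Big)\sum_v y_v>\frac W\gamma ,
\]
a contradiction. Thus we always find a violated constraint, and the ellipsoid method produces an infeasible subsystem of polynomial size. By duality, the restriction of (\ref{eq:lp}) to the corresponding variables has value greater than $W/\gamma$. We solve that restriction exactly.
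\end{proof}

Algorithm FILL-GRAPH computes this solution. It then tries every way of choosing, for each leg $\lambda$, either the empty set or a set $P$ with $z_{\lambda,P}>0$, and returns the choice with the largest union. There are polynomially many choices because the number of legs is bounded.

\begin{theorem}
\label{thm:graph}
For every fixed $D$ and $\epsilon>0$, the repairman problem on a graph has a polynomial-time $(4+\epsilon)$-approximation algorithm.
\end{theorem}

\begin{proof}
Let each leg $\lambda$ independently choose $P$ with probability $z_{\lambda,P}$, and the empty set with the remaining probability. Fix a request $v$. At most one leg belongs to the first period of $v$. Let $x$ be the probability that this leg chooses $v$, with $x=0$ if there is no such leg, and let $y$ be the sum of the corresponding probabilities for the other legs. Those legs cover $v$ with probability at least $1-e^{-y}\ge y-y^2/2$. Since $x+y\le1/2$, request $v$ is covered with probability at least
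\[
x+(1-x)(y-y^2/2)\ \ge\ x+y(1-x-y/2)\ \ge\ x+y/2 .
\]
The last expression is the contribution of $v$ to the objective of (\ref{eq:lp}). The expected size of the union is therefore at least $W/\gamma$, and so FILL-GRAPH is a $\gamma$-filler. Apply Lemma~\ref{lem:assemble} with $\gamma$ close to $2$ and $K$ large.
\end{proof}

\section{Deliveryman on a Graph}
\label{sec:delivery}

For the deliveryman with unit windows we keep the original trimming of \cite{FW}. Assign each request to an interval $[i/2,(i+1)/2]$ contained in its window, and let $S_i$ be the set assigned to interval $i$. Zenklusen \cite{Z} gives a polynomial-time $3/2$-approximation for the shortest path through all points of a metric between specified ends. Multiplying this ratio by the trimming loss of $4$ from \cite{FW} would give $6$. We do somewhat better by noting that only three quarters of the movement needs to be approximated.

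Algorithm DELIVERY-PATHS computes such a path through each nonempty $S_i$ for every choice of first and last request. To test a speed, it processes the sets in order, as the tree algorithm of \cite{FW} does. For each possible last request it records the earliest time at which one computed path per set can have been completed, each within its interval. The algorithm finds the least speed that passes this test, up to a small relative error, by binary search. The $8$-approximation of \cite{FW} supplies the initial range.

\begin{theorem}
For every $\epsilon>0$, DELIVERY-PATHS finds in polynomial time a tour that serves all requests at no more than $11/2+\epsilon$ times the optimal speed.
\end{theorem}

\begin{proof}
Let $\sigma$ be the optimal speed, and let $f(x)$ be the position of an optimal tour at time $x/2$, where the tour is stationary before it starts and after it ends. The tour serves $S_i$ while $x\in[i-1,i+2]$. During interval $i$ we move along $f$ as follows. If $i$ is even, let $x$ increase from $i-1.5$ to $i+2.5$. If $i$ is odd, let $x$ increase from $i+1.5$ to $i+2$, decrease to $i-1$, and increase to $i-0.5$.

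These movements join continuously. Each has length at most $2\sigma$ and includes a pass over $[i-1,i+2]$ of length at most $3\sigma/2$. Replace the part of this pass between the first and last requests of $S_i$ by the computed path. This adds at most $3\sigma/4$, so each half unit of time requires a distance of at most $11\sigma/4$. Hence the speed $11\sigma/2$ passes the test.
\end{proof}

\section{Hardness of Approximation on a Tree}
\label{sec:hard}

We first construct trees with windows of many lengths and an arbitrarily large gap. We then convert them to unit windows.

An instance of three-dimensional matching has disjoint sets $W_1,W_2,W_3$ of $q$ elements each, and a collection of triples in $W_1\times W_2\times W_3$. Petrank \cite{Petrank} proved that, for some constants $B$ and $\eta\in(0,1)$, the following two cases are NP-hard to distinguish even when every element is in at most $B$ triples. In a \emph{yes-instance} there are $q$ disjoint triples. In a \emph{no-instance} every family of disjoint triples has size at most $(1-\eta)q$. We may assume that each element is in some triple. By repeating triples, we may also assume that each $x\in W_1$ is in exactly $B$ of them, which we index as $\tau(x,k)$ for $k\in\mathbb Z_B$. Triples with different indices are regarded as different.

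Let $h$ and $s$ be positive integers. Let $Q$ be the least power of $3$ that is at least $12B^2h^2(s+2)/\eta$, and let $\Delta=qBQ^3$ and $N=\Delta^h$. Define $T_h=s$ and, for $i=h-1,\ldots,0$,
\[
P_i=Q^2(T_{i+1}+1),\qquad T_i=3qB(Q/3+2)P_i=\Delta(1+6/Q)(T_{i+1}+1).
\]
Since $(1+6/Q)^h\le1+1/(s+2)$ and $\Delta+\cdots+\Delta^h\le2N$, we have
\begin{equation}
\label{eq:horizon}
T_0\le(1+6/Q)^h(s+2)N\le(s+3)N .
\end{equation}

\paragraph{The tree.} The root is a \emph{fork} of level $0$. A fork of level $i<h$ has $qB$ children, called \emph{hubs}, which are indexed by $(x,c)\in W_1\times\mathbb Z_B$ and attached by edges of length $P_i$. Each hub has $Q^3$ children, which are forks of level $i+1$. They are indexed by the points of $\mathbb F_Q^3$, where $\mathbb F_Q$ is the field of order $Q$, and attached by edges of length $1/2$. The $N$ forks of level $h$ are called \emph{sites}.

\paragraph{The jobs.} A \emph{job} of level $i$ consists of a fork of level $i$ and a closed time interval of length $T_i$. It represents an opportunity to sweep the subtree of that fork. The root has a single job, with interval $[0,T_0]$. Suppose that we have defined the jobs of level $i<h$, with $B^i$ of them at each fork of that level. Fix such a fork $u$.

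To the pairs $(J,r)$, where $J$ is a job at $u$ and $r\in\mathbb Z_B$, assign distinct polynomials $f_{J,r}$ over $\mathbb F_Q$ of degree less than $h$. This is possible because $B^{i+1}\le Q^h$. The \emph{$(J,r)$-label} of a point $(z_1,z_2,z_3)\in\mathbb F_Q^3$ is
\[
z_2f_{J,r}(z_1)+z_3 .
\]
Each label is taken by exactly $Q^2$ points. We identify the set of labels with $\{1,2,3\}\times\{1,\ldots,Q/3\}$.

Divide the interval of $J$ into $3qB$ equal \emph{stages}, one for each pair $(r,e)$ with $r\in\mathbb Z_B$ and $e\in W_1\cup W_2\cup W_3$. Divide each stage into $Q/3+2$ intervals of length $P_i$. The first and last are reserved for travel, and the others are its \emph{phases}, numbered from $1$ to $Q/3$. Divide each phase into $Q^2$ \emph{cells} of length $T_{i+1}+1$.

Consider phase $\varphi$ of stage $(r,e)$, where $e\in W_j$. It has one \emph{option} for each triple $\tau(x,k)$ that contains $e$. This option uses the hub $(x,k+r)$ of $u$, and places a new job at each of the $Q^2$ children of that hub whose $(J,r)$-label is $(j,\varphi)$. These jobs are matched arbitrarily with the cells of the phase, and each receives the middle $T_{i+1}$ time units of its cell. We call them \emph{children} of $J$. The construction has three properties.

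\begin{enumerate}
\item[(a)] Different options of a phase use different hubs.
\item[(b)] Each pair $(J,r)$ places exactly one job at each fork of level $i+1$ below $u$. Indeed, the hub $(x,c)$ determines the triple $\tau(x,c-r)$, and the label then determines the element and the phase. In particular, each such fork has $B^{i+1}$ jobs.
\item[(c)] The intervals of different jobs at one fork are at least one time unit apart. By (b) and induction they lie in different stages, and each has a margin of $1/2$ within its cell.
\end{enumerate}

\paragraph{The requests.} For each job $J$ and each site $v$ at or below its fork, create a request $(J,v)$ whose window is the interval of $J$. Place it at a new leaf of its own, attached to $v$ by an edge of length $s/(2h+2)$. The level of this request is the level of $J$. Call the resulting instance $\mathcal I(h,s)$. It has at most $(h+1)B^hN$ requests and can be constructed in time $(qBQ)^{O(h)}$.

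A \emph{strategy} chooses one option in every phase of every job. The root job is \emph{active}, and the jobs in the chosen options of an active job are active. An active job of level less than $h$ has $3qB\cdot(Q/3)\cdot Q^2=\Delta$ active children. Thus every strategy has exactly $\Delta^i$ active jobs of level $i$.

\begin{lemma}
\label{lem:yes}
For a yes-instance, the repairman can serve $(h+1)N$ requests of $\mathcal I(h,s)$, leaving the root at time $0$ and returning at time $T_0$.
\end{lemma}

\begin{proof}
Let the triples $\tau(x,k_x)$ form a perfect matching. In every phase of every stage $(r,e)$, choose the matching triple that contains $e$. An active job then uses its hub $(x,c)$ for exactly one value of $r$, namely $c-k_x$, and for that value it uses the hub in every phase of all three elements of the triple. By (b) and induction, every fork has exactly one active job.

The repairman carries out an active job recursively, starting and ending at its fork. All chosen options of a stage use the same hub. He travels to that hub during the first interval of the stage and returns during the last. In each cell he descends to the fork of the chosen child job, carries it out, and returns to the hub.

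At a site $v$ he has $s$ time units, which suffice for round trips to $h+1$ leaves. He serves the requests $(J,v)$ for which $J$ is the current job or one of its ancestors. Their windows all contain the interval of the current job. Each site is reached once, so these requests are distinct.
\end{proof}

For a no-instance, every strategy distributes the active jobs unevenly. The next lemma shows that the unevenness accumulates until most forks have no active job. It is an analogue of Kolmogorov's estimate for the survival probability of a critical branching process.

\begin{lemma}
\label{lem:extinct}
There is a constant $C$, depending only on $B$ and $\eta$, with the following property. Take a no-instance, a strategy, an active job $J_0$ of level $i$, and an integer $g$ with $1\le g\le h-i$. Then at most a fraction $C/g$ of the forks of level $i+g$ below the fork of $J_0$ have an active descendant of $J_0$.
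\end{lemma}

\begin{proof}
Let $u_0$ be the fork of $J_0$, and obtain $u_{j+1}$ from $u_j$ by choosing a hub and then a child of that hub uniformly at random. Let $X_j$ be the number of active descendants of $J_0$ at $u_j$, with $X_0=1$. By (b), $X_{j+1}\le BX_j$. We claim that
\begin{equation}
\label{eq:moments}
\E[X_{j+1}\mid u_j]=X_j,\qquad\text{and}\qquad
\operatorname{Var}(X_{j+1}\mid u_j)\ge\eta X_j/12\quad\text{if }X_j\le h .
\end{equation}

Fix $u_j$. Then $X_{j+1}$ is a sum of $BX_j$ indicators $\xi_{J,r}$, where $J$ ranges over the jobs counted by $X_j$. Here $\xi_{J,r}=1$ if the job that $(J,r)$ places at $u_{j+1}$ is active. Given the hub $(x,c)$, this indicator is a function of the $(J,r)$-label. Its conditional mean is $\mu_{J,r}(\tau(x,c-r))$, where $\mu_{J,r}(\tau)$ is the fraction of the $Q$ phases in the three stages $(r,e)$ of $J$ with $e\in\tau$ in which the strategy chooses $\tau$.

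Fix $(J,r)$ and write $\mu$ for $\mu_{J,r}$. The stages $(r,e)$ have $qQ$ phases in all, and each chooses one triple, so $\sum_\tau\mu(\tau)=q$. As the hub varies, $\tau(x,c-r)$ ranges over all $qB$ triples. Hence $\xi_{J,r}$ has mean $1/B$, which proves the first part of (\ref{eq:moments}).

If $\mu(\tau)>5/6$, then $\tau$ is rejected in fewer than $Q/6$ phases, so it is chosen in more than half the phases of each of its elements. Such triples are therefore disjoint, and there are at most $(1-\eta)q$ of them. The values of $\mu$ on the other triples sum to at least $\eta q$, and so
\[
\sum_\tau\mu(\tau)(1-\mu(\tau))\ge\eta q/6 .
\]
Thus the conditional variance of $\xi_{J,r}$ given the hub is at least $\eta/(6B)$ on average.

Two distinct polynomials of degree less than $h$ agree at fewer than $h$ values of $z_1$. Given any other value of $z_1$, their two labels are independent and uniform. Hence, given the hub, two different indicators with means $\mu$ and $\mu'$ are both $1$ with probability at least $(1-h/Q)\mu\mu'$. Their conditional covariance is at least $-h/Q$. Since variance is at least the average conditional variance,
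\[
\operatorname{Var}(X_{j+1}\mid u_j)\ge\eta X_j/6-(BX_j)^2h/Q .
\]
Our choice of $Q$ now gives the second part of (\ref{eq:moments}).

For $x>0$ and $0\le y\le Bx$ we have
\[
\sqrt y=\sqrt x+\frac{y-x}{2\sqrt x}-\frac{(y-x)^2}{2\sqrt x(\sqrt x+\sqrt y)^2}
\le\sqrt x+\frac{y-x}{2\sqrt x}-\frac{(y-x)^2}{8Bx^{3/2}} .
\]
Let $\Phi_j=\E\sqrt{X_j}$, $p_j=\Pr[X_j>0]$, and $\theta=\eta/(96B)$. Taking expectations and using (\ref{eq:moments}) gives
\[
\Phi_j-\Phi_{j+1}\ \ge\ \theta\,\E\big[X_j^{-1/2};\,0<X_j\le h\big]\ \ge\ \theta\big(p_j^{3/2}-h^{-3/2}\big).
\]
The last step uses $\E X_j=1$ twice. Jensen's inequality gives $\E[X_j^{-1/2};X_j>0]\ge p_j^{3/2}$, and Markov's inequality shows that values above $h$ contribute at most $h^{-3/2}$.

The sequence $p_j$ is nonincreasing, and $\Phi_j\le\sqrt{p_j}$ by the Cauchy--Schwarz inequality. For $2j\le h-i$, summing over the indices $j,\ldots,2j-1$ therefore yields
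\[
p_{2j}^{3/2}\le\frac{\sqrt{p_j}}{\theta j}+j^{-3/2}.
\]
Choose $C_0\ge1$ with $(C_0/2)^{3/2}\ge\sqrt{C_0}/\theta+1$. By induction, $p_j\le C_0/j$ when $j$ is a power of $2$. Monotonicity then gives $p_g\le2C_0/g$.
\end{proof}

\begin{lemma}
\label{lem:no}
For a no-instance, every run for $\mathcal I(h,s)$ has profit at most $C's\sqrt h\,N$, where $C'$ depends only on $B$ and $\eta$.
\end{lemma}

\begin{proof}
We first derive a strategy from the run. A phase of a job of level $i$ lasts $P_i$ time units, while different hubs of its fork are $2P_i$ apart. Hence during the phase the run has events below at most one of these hubs. If an option uses that hub, choose this option, which is unique by (a). Otherwise choose any option.

Suppose that the run serves $(J,v)$ at time $t$. For each proper ancestor of $J$, the option leading toward $J$ belongs to a phase that contains $t$, and uses a hub above $v$. All these options are therefore chosen. Thus every job with a served request is active.

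Let $g=\lceil\sqrt h\rceil$. Divide time into \emph{ticks} $[z,z+1)$ with $z\in\mathbb Z$. By (\ref{eq:horizon}), at most $(s+4)N$ ticks contain events. Different sites are at least distance $1$ apart, so all events in one tick belong to the same site. By (c), they have different levels. Call an event \emph{shallow} if its tick contains an event whose level is larger by at least $g$. At most $g$ events per tick are not shallow.

Now consider a shallow event for a request $(J,v)$ of level $i$. Let $(J',v)$ have level at least $i+g$ and be served in the same tick. The ancestor of $J'$ at level $i$ has the same fork as $J$, and its interval is less than one time unit from that of $J$. By (c) it is $J$. Since $J'$ is active, the fork of level $i+g$ at or above $v$ has an active descendant of $J$. By Lemma~\ref{lem:extinct}, this holds for at most $(C/g)\Delta^{h-i}$ sites $v$ for each $J$. There are $\Delta^i$ active jobs of level $i$, so at most $CN/g$ events of level $i$ are shallow.

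The profit is thus at most $g(s+4)N+(h+1)CN/g=O(s\sqrt h\,N)$.
\end{proof}

To pass to unit windows, we replace each request by two, one keeping its deadline and the other its release time. A single visit collects both only if it meets the original window.

\begin{theorem}
\label{thm:unit-hard}
For every $\epsilon\in(0,1)$, it is NP-hard to approximate the repairman problem with unit windows on a tree within a factor of $2-\epsilon$.
\end{theorem}

\begin{proof}
Let $T=T_0$. Take $s$ copies of $\mathcal I(h,s)$, identify their roots, and delay the windows of copy $j$ by $jT$, for $0\le j<s$. Replace each request, with window $[a,b]$, by two requests at the same leaf with windows $[b-T,b]$ and $[a,a+T]$. Both contain $[a,b]$. All windows now have length $T$, which scaling turns into $1$.

For a yes-instance, following the runs of Lemma~\ref{lem:yes} one after another gives profit $2s(h+1)N$.

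For a no-instance, consider any run, and call a maximal sequence of consecutive events at one leaf a \emph{visit}. A visit has one or two events. All events occur in $[-T,(s+1)T]$, and different leaves are at least $s/(h+1)$ apart. By (\ref{eq:horizon}), the number of visits is at most
\[
1+(s+2)(s+3)(h+1)N/s .
\]
A visit with two events has one at a time no later than $b$ and one at a time no earlier than $a$, so the closed interval between them meets $[a,b]$. Choosing a time in this intersection for each such visit in one copy gives a run for that copy of $\mathcal I(h,s)$. By Lemma~\ref{lem:no}, at most $C's^2\sqrt h\,N$ visits have two events. The profit is therefore at most
\[
s(h+1)N\left[\Big(1+\frac2s\Big)\Big(1+\frac3s\Big)+\frac{C's+1}{\sqrt h}\right].
\]
Choosing first $s$ and then $h$ to be large constants makes the bracket smaller than $2/(2-\epsilon)$. The reduction then takes polynomial time, and a $(2-\epsilon)$-approximation would distinguish the two cases.
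\end{proof}

\section{Repairman with Windows of Arbitrary Length}
\label{sec:general}

Lemmas~\ref{lem:yes} and~\ref{lem:no} produce a gap of order $\sqrt h$ from $h$ scales of time. We now give an algorithm whose loss is of the same order.

Let $t_1<t_2<\cdots$ be the distinct endpoints of the windows. The \emph{atoms} are the sets $\{t_1\},[t_1,t_2],\{t_2\},\ldots$, in this order. Append later intervals until there are $2^h$ atoms, where $1\le h=O(\log n)$, and number the atoms from $0$. Let $f_v$ and $l_v$ be the indices of the first and last atoms contained in the window of $v$. An event at time $t$ belongs to the atom $\{t\}$ if there is one, and otherwise to the unique atom containing $t$.

A \emph{range} of height $j\le h$ is a set of indices $\{m2^j,\ldots,(m+1)2^j-1\}$, and its \emph{span} is the union of its atoms. Let $g=\lceil\sqrt h\rceil$. Request $v$ is \emph{eligible} for a range $I$ of height $j$ if
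\[
g\text{ divides }j,\qquad I\subseteq[f_v,l_v],\qquad l_v-\max I<2^{j+g}.
\]

\begin{lemma}
\label{lem:eligible}
For one of the two directions of time there is a run $O$ of profit at least $\pi^*/2$ in which each request $v$ is served in an atom of a range $I_v$ for which it is eligible.
\end{lemma}

\begin{proof}
Reversing time if necessary, at least half the events of an optimal run satisfy $l_v-x\le x-f_v$, where $x$ is the index of the event's atom. Keep these events. For each, let $j$ be the largest multiple of $g$ for which the range of height $j$ containing $x$ lies in $[f_v,l_v]$, and let $I_v$ be that range. The value $j=0$ always qualifies. If $l_v-x\ge2^{j+g}$, then also $x-f_v\ge2^{j+g}$, and the range of height $j+g$ containing $x$ would exist and qualify. Hence $l_v-\max I_v\le l_v-x<2^{j+g}$.
\end{proof}

Our algorithm uses a subroutine SHORT-WALK, obtained from ORIENT by binary search as in \cite{CK}. Its input is a set of requests, nodes $s$ and $t$, and an integer $k$. If some walk from $s$ to $t$ visits $k$ of the requests, it returns a walk from $s$ to $t$ that visits at least $k/3$ of them and is no longer than the shortest such walk. To implement it, scale the lengths to integers, and say that a budget succeeds if ORIENT, with ratio $3$, collects at least $k/3$ requests. Every budget at least the length of the shortest such walk succeeds. It thus suffices to find a successful budget $\beta$ for which $\beta-1$ fails or is less than $d(s,t)$, and binary search does this.

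A \emph{state} is a node together with a time. A \emph{fragment} is a timed walk from one state to another, together with the requests that it serves. We also write $F$ for the set of requests served by fragment $F$. The following procedure returns a list of fragments that start in state $\sigma$ and serve no request in $S$. Each fragment has an integer \emph{score}. The score includes a bonus whenever the left half of a range takes a request that the right half might have wanted.

\begin{center}
\begin{tabular}{l}
\toprule
\textbf{RANGE-GREEDY(range $I$, state $\sigma$, set $S$)}\\
\midrule
1. Start the list with the empty fragment, which ends in state $\sigma$ and has score $0$.\\
2. If $I$ has positive height, let $I_1$ and $I_2$ be its left and right halves.\\
\tab For each $F_1$ in RANGE-GREEDY($I_1,\sigma,S$), with final state $\sigma_1$,\\
\tab\tab For each $F_2$ in RANGE-GREEDY($I_2,\sigma_1,S\cup F_1$),\\
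\tab\tab\tab Add $F_1F_2$ with score $\mathrm{score}(F_1)+\mathrm{score}(F_2)+|\{v\in F_1:l_v\ge\min I_2\}|$.\\
3. If $g$ divides the height of $I$, then for all nodes $s,t$ and all $k\in\{1,\ldots,n\}$,\\
\tab Call SHORT-WALK on the requests outside $S$ that are eligible for $I$.\\
\tab If it returns a walk, go from $\sigma$ to $s$, wait until the span of $I$ has begun, and follow it.\\
\tab If this fragment $F$ ends within the span of $I$, add it with score $(g+1)|F|$.\\
4. For each final node and score, retain only a fragment that ends earliest.\\
\bottomrule
\end{tabular}
\end{center}

Every fragment on the list serves distinct requests within their windows, because the window of an eligible request contains the span of the range.

\begin{lemma}
\label{lem:upper}
Every fragment $F$ produced has score at most $2(g+1)|F|$.
\end{lemma}

\begin{proof}
A request $v$ contributes $g+1$ when it enters a fragment in Step 3, say for a range $I$ of height $j$. It receives at most $g$ bonuses at heights $j+1,\ldots,j+g$. For a bonus at a greater height, the index $\min I_2$ in Step 2 must be a multiple of $2^{j+g}$ in $(\max I,l_v]$. By eligibility there is at most one such multiple. Different ranges have different values of $\min I_2$, so there is at most one further bonus.
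\end{proof}

Let $O(I)$ be the set of requests $v$ of $O$ with $I_v\subseteq I$. A state is \emph{on time for} index $x$ if from it the repairman can reach the first event of $O$ in an atom of index at least $x$ by the time of that event, or if there is no such event. By the triangle inequality he can then reach any later event of $O$ as well. Define
\[
\kappa_j=1+\frac{3(\lfloor j/g\rfloor+1)}{g+1}\qquad(-1\le j\le h),
\]
so that $1\le\kappa_j\le4$.

\begin{lemma}
\label{lem:lower}
Let $I$ have height $j$, and let $\sigma$ be on time for $\min I$. Then RANGE-GREEDY$(I,\sigma,S)$ returns a fragment $F$ that ends on time for $\max I+1$ and satisfies $|O(I)\setminus S|\le\kappa_j\,\mathrm{score}(F)$.
\end{lemma}

\begin{proof}
We use induction on $j$. Step 4 preserves both required properties, so we consider the list before that step. Let $k$ count the requests of $O(I)\setminus S$ with $I_v=I$, and let $k'$ count the others.

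We first find a fragment $F'$ that ends on time and has $k'\le\kappa_{j-1}\mathrm{score}(F')$. If $j=0$, the empty fragment will do. Otherwise, obtain $F_1$ by induction on $I_1$, obtain $F_2$ by induction on $I_2$ with the set $S\cup F_1$, and let $F'=F_1F_2$. Then
\begin{align*}
k'&\le|O(I_1)\setminus S|+|O(I_2)\setminus(S\cup F_1)|+|O(I_2)\cap F_1|\\
&\le\kappa_{j-1}\big(\mathrm{score}(F_1)+\mathrm{score}(F_2)\big)+|\{v\in F_1:l_v\ge\min I_2\}|
\ \le\ \kappa_{j-1}\mathrm{score}(F').
\end{align*}
If $k=0$ we are done.

If $k>0$, then $g$ divides $j$. Let $s$ and $t$ be the locations of the first and last of these $k$ requests in $O$. In Step 3, the walk for $s$, $t$ and $k$ starts no later than the first of these events and is no longer than the corresponding part of $O$. It therefore ends no later than the last of them. It gives a fragment $F''$ that ends on time and has score at least $(g+1)k/3$. Since $\kappa_j=\kappa_{j-1}+3/(g+1)$, whichever of $F'$ and $F''$ has the larger score satisfies the lemma.
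\end{proof}

\begin{theorem}
\label{thm:sqrt}
The repairman problem on a graph has an $O(\sqrt{\log n})$-approximation algorithm that runs in time $n^{O(\log n)}$. It also has an $O(\sqrt{\log(2D)})$-approximation algorithm that runs in time $n^{O(\log(2D))}$.
\end{theorem}

\begin{proof}
For both directions of time, call RANGE-GREEDY on the range of height $h$, with $S$ empty and an initial state early enough to reach any node before any window opens. Return the fragment that serves the most requests. By Lemmas~\ref{lem:eligible} and~\ref{lem:lower}, some fragment has score at least $\pi^*/8$. By Lemma~\ref{lem:upper}, its profit is at least $\pi^*/(16(g+1))$. That lemma also bounds the size of each returned list by $O(gn^2)$. Each call thus makes polynomially many recursive calls, and the total time is $n^{O(h)}$.

For the second statement, try all trimmings with $K=16$, and shrink each surviving window to the union of the periods that it contains. By Theorem~\ref{thm:half}, one of these instances has optimum at least $\pi^*/4$. Each of its blocks has $O(D)$ distinct window endpoints, so we can form atoms and ranges separately in each block, with a common height $h=O(\log(2D))$. For both directions of time, process the blocks in order. Call RANGE-GREEDY from the final state of each retained fragment, add the scores, and prune as in Step 4. Blocks share no requests, so the bounds of Lemmas~\ref{lem:upper} and~\ref{lem:lower} add over the blocks and give the ratio $64(g+1)$.
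\end{proof}

The instances of Sect.~\ref{sec:hard} show that the exponent $1/2$ is optimal in both statements.

\begin{theorem}
\label{thm:general-hard}
Unless $\mathrm P=\mathrm{NP}$, the repairman problem on a tree has no polynomial-time approximation algorithm with a constant ratio. For every $\epsilon\in(0,1/2)$, it has no quasi-polynomial-time algorithm with ratio $O((\log n)^{1/2-\epsilon})$ or $O((\log(2D))^{1/2-\epsilon})$, unless every problem in NP can be solved in quasi-polynomial time.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:yes} and~\ref{lem:no}, the optimal profits of $\mathcal I(h,1)$ in the two cases differ by a factor of at least $\sqrt h/C'$. For constant $h$ the construction takes polynomial time, which proves the first statement.

For the second, take $h=\lceil(\log q)^{1/\epsilon}\rceil$. The construction now takes quasi-polynomial time, and $\log n=O(h\log q)=O(h^{1+\epsilon})$. Hence $(\log n)^{1/2-\epsilon}=o(\sqrt h)$, and an algorithm with this ratio would distinguish the two cases in time quasi-polynomial in $q$. Finally, $D=T_0\le4N\le4n$ by (\ref{eq:horizon}), so the same argument applies to the ratio stated in terms of $D$.
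\end{proof}

\end{document}
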